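\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Assumptions}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\ox{\otimes}
\def\al{\alpha}
\def\si{\sigma}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\rk}{rk}

\title[Stability of bundle extensions]{A SHORT STABILITY PROOF FOR BUNDLE EXTENSIONS ON ELLIPTIC CALABI-YAU THREEFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andreas and Curio on stable bundle extensions over elliptic Calabi-Yau threefolds. It recovers their full ranges of polarizations, treats Enriques and del Pezzo bases together, and allows pull-back bundles of any rank at both ends of the extension.
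\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon X\to B$ be an elliptic Calabi-Yau threefold with section $\si$. This note concerns non-split extensions
$$
0\to U\ox\cO_X(-D)\to V\to\cO_X(nD)\to 0,
$$
where $U$ has rank $n$ and $c_1(U)=0$. Andreas and Curio proved that $V$ is stable in a specified part of the K\"ahler cone if $U$ is the pull-back of a stable bundle on an Enriques or del Pezzo base, or a spectral cover bundle \cite[Propositions 4.2, 5.2 and 6.1]{AC}. Their theorem produces stable bundles with $c_2(V)=c_2(TX)$, as needed for heterotic string vacua without fivebranes.

The proof in \cite{AC} sorts the subsheaves of $V$ into four types. One type is excluded by a lifting criterion for Ext groups together with Serre duality. For the others, first Chern classes are written in a basis of divisors, and the worst cases lead to systems of inequalities which are solved for each base and each sign of the fiber degree of $D$. The same scheme is used in \cite{AC07}, \cite{AC11}. Andreas and Hoffmann \cite[Proposition 2.2]{AH}, following Schmitt, gave a general argument for polarizations close to a wall. It rests on Grothendieck's boundedness lemma and does not say how close, so it does not give the ranges of \cite{AC}.

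Our starting point is that the four intervals found in \cite{AC} for pull-back bundles all express the same condition
$$
0<nDJ^2<t.
$$
Here $J$ is the polarization and $t$ is the coefficient in a decomposition $J^2=H^2F+t\,\si\pi^*L$ into the fiber class and an integral curve class on the section. The left side $nDJ^2$ is the most that a subsheaf can gain from the twist by $D$. By integrality, $t$ is a lower bound for the degree lost in passing from $U$ or $\cO_X$ to a non-zero subsheaf which differs from it in codimension one. Comparing these two numbers proves stability. No Ext computation, bounded family, description of the divisors of $X$ or system of inequalities is needed, and the stability of $U$ on $X$ is not an input.

Several ingredients are borrowed. Cutting a subsheaf along the extension, and restricting to the section and to a fiber, are steps of \cite{AC}. The use of Hartogs' theorem is taken from \cite{AH}, and Lemma \ref{crit} is a quantitative form of the last step of the proof given there. That a minimal degree forces stability of a non-split extension is a familiar principle on surfaces, see \cite[Lemma 2.1]{Y} and \cite[Section 2.3]{GL}. The argument on the generic fiber for spectral bundles is that of Friedman, Morgan and Witten \cite[Section 7]{FMWIII}.

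In Section 2 we prove the stability criterion (Lemma \ref{crit}) and compute degrees on $X$ (Lemma \ref{deg}). Section 3 contains a non-split condition, used only for the examples. In Section 4 we treat pull-back bundles (Proposition \ref{pull}) and read off the intervals of \cite{AC} (Corollary \ref{ranges}). In Section 5 we treat spectral cover bundles (Proposition \ref{spec}), which completes the proof of the theorem. In Section 6 we deduce the existence of stable bundles with $c_2(V)=c_2(TX)$.

We work over $\mathbb C$, write $c_i$ for $c_i(B)$ and $F$ for a general fiber, and identify $\si$ with $B$. Products of classes on $B$ are taken on $B$. Stable means slope stable.

\section{Method of proof}

Let $X$ be a smooth projective Calabi-Yau threefold in Weierstrass form over a smooth surface $B$. Thus $\si$ is relatively ample, as the choice of polarization below requires, and $\cO_X(\si)|_\si=K_B$ by adjunction.

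\begin{hyp}
The class $J=z\si+\pi^*H$ is K\"ahler, with $z>0$ and $H$ ample on $B$. The vector bundles $U$ and $W$ on $X$ have ranks $p,q\geq 1$ and $c_1(U)=c_1(W)=0$.
\end{hyp}

Put $\deg G=c_1(G)J^2$ and $G(D)=G\ox\cO_X(D)$. For a divisor $D$ consider an extension
\begin{equation}\label{ext}
0\to U(-qD)\to V\to W(pD)\to 0,
\end{equation}
so that $c_1(V)=0$, and set
$$
\delta:=\deg W(pD)=pq\,DJ^2 .
$$
A subsheaf is \emph{saturated} if the quotient is torsion free. We call it \emph{proper} if it is neither zero nor the whole sheaf.

\begin{lem}\label{crit}
Suppose that $\delta>0$ and that
\begin{enumerate}
\item[(a)] $ZJ^2>\delta$ for every prime divisor $Z$ on $X$,
\item[(b)] $\deg G<-\delta$ for every proper saturated subsheaf $G$ of $U$ or of $W$.
\end{enumerate}
Then every non-split extension \eqref{ext} is stable.
\end{lem}

\begin{proof}
Call a subsheaf of $U$ or $W$ \emph{full} if it equals the bundle outside a subset of codimension at least two; it then has degree zero. Any other non-zero subsheaf $G$ has $\deg G<-\delta$. Indeed, if $G$ has maximal rank, then $-c_1(G)$ is the class of a non-zero effective divisor and (a) applies. Otherwise (b) applies to the saturation of $G$, whose degree is at least $\deg G$.

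Suppose that $S\subset V$ has $0<\rk S<p+q$ and $\deg S\geq 0$. Write $G'(-qD)$ for $S\cap U(-qD)$ and $G''(pD)$ for the image of $S$ in $W(pD)$. Then
\begin{align*}
0\leq\deg S&=\deg G'+\deg G''+(p\rk G''-q\rk G')\,DJ^2\\
&\leq\deg G'+\deg G''+\delta .
\end{align*}
Hence each of $G'$, $G''$ is zero or full, and in view of the rank of $S$ exactly one of them is full. If it is $G'$, then $\deg S=-\delta<0$. If it is $G''$, then $S\to W(pD)$ is an isomorphism outside codimension two. By Hartogs' theorem its inverse extends to a map of vector bundles $W(pD)\to V$, which splits \eqref{ext}. Both are contradictions.
\end{proof}

Conditions (a) and (b) will be read off from one identity. As $\si^2=-\si\pi^*c_1$, we have
\begin{equation}\label{J2}
J^2=H^2F+\si\,\pi^*A,\qquad A:=z(2H-zc_1).
\end{equation}
The class $A=z(H+J|_\si)$ is ample on $B$. The degree of the section is
$$
u:=\si J^2=H^2-Ac_1>0 .
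$$

\begin{lem}\label{deg}
\leavevmode
\begin{enumerate}
\item[(i)] If $Z\neq\si$ is a prime divisor, then $ZJ^2\geq H^2$, or $ZJ^2=A\Lambda$ for a non-zero effective divisor $\Lambda$ on $B$.
\item[(ii)] If $G\subset U$ is saturated, then $G|_F\subset U|_F$ and $G|_\si\subset U|_\si$ are subsheaves of the same rank as $G$, and
$$
\deg G=H^2\deg(G|_F)+A\,c_1(G|_\si).
$$
\end{enumerate}
\end{lem}

\begin{proof}
(i): By \eqref{J2} we have $ZJ^2=H^2(ZF)+A\Lambda$, where $ZF$ is a non-negative integer and $\Lambda=Z|_\si$ is effective or zero. They cannot both vanish, since $ZJ^2>0$.

(ii): The sheaves $G$ and $U/G$ are torsion free. So they are locally free off a subset of dimension at most one, which $F$ avoids, and a local equation of $\si$ is a non-zero-divisor on both. Restriction to $F$ or to $\si$ therefore preserves the exactness of $0\to G\to U\to U/G\to 0$ and commutes with rank and first Chern class. Now apply \eqref{J2}.
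\end{proof}

\section{A non-split condition}

From now on $D=x\si+\pi^*\al$, with $x\in\mathbb Z$ and $\al$ a divisor on $B$. The stability statements below take a non-split extension as given. For the examples, the following source of such extensions suffices.

\begin{lem}\label{nonsplit}
Let $E$ be a vector bundle of rank $n$ on $B$, let $m=n+1$ and let $x>0$. If $E\ox K_B^{1-mx}(-m\al)$ has a non-zero section, then there is a non-split extension of $\cO_X(nD)$ by $\pi^*E(-D)$.
\end{lem}

\begin{proof}
The extensions are classified by $H^1(X,N)$ with $N=\pi^*E(-mD)$. On $F$ the bundle $N(\si)$ is a sum of line bundles of degree $1-mx<0$, so $H^0(X,N(\si))=0$. The sequence
$$
0\to N\to N(\si)\to N(\si)|_\si\to 0
$$
thus embeds the sections of $N(\si)|_\si=E\ox K_B^{1-mx}(-m\al)$ into $H^1(X,N)$.
\end{proof}

\section{Stable extensions on CY spaces with Enriques or del Pezzo base}

In the two situations of \cite[Sections 4 and 5]{AC} the class $A$ is numerically equal to $tL$, with $t>0$ and $L$ an integral ample class:
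$$
\begin{array}{l|c|c|c}
B & H & L & t\\ \hline
\text{Enriques surface} & \text{integral} & H & 2z\\
K_B^{-1}\text{ ample} & hc_1\ \ (h>z) & c_1 & h^2-(h-z)^2
\end{array}
$$
Let $a:=\al L\in\mathbb Z$. In both situations
\begin{equation}\label{ut}
u=H^2-tc_1^2\leq H^2,\qquad DJ^2=xu+at .
\end{equation}

\begin{prop}\label{pull}
Let $E$ and $E'$ be $H$-stable vector bundles on $B$ of ranks $p$ and $q$, with $c_1(E)=c_1(E')=0$. If $|x|<|a|$ and
$$
0<pq\,DJ^2<t,
$$
then every non-split extension of $\pi^*E'(pD)$ by $\pi^*E(-qD)$ is $J$-stable.
\end{prop}

\begin{proof}
We check the conditions of Lemma \ref{crit}, where now $0<\delta<t$.

(a): From $|xu+at|<t$ we get $|x|u>(|a|-1)t\geq|x|t$, hence $t<u\leq H^2$. Also $A\Lambda=tL\Lambda\geq t$ for every non-zero effective $\Lambda$. By Lemma \ref{deg}(i), every prime divisor has degree at least $t$.

(b): Let $G$ be a proper saturated subsheaf of $\pi^*E$. Then $\deg(G|_F)\leq 0$ because $\pi^*E|_F$ is trivial, and the integer $L\,c_1(G|_\si)$ is negative because $\pi^*E|_\si=E$ is stable. By Lemma \ref{deg}(ii), $\deg G\leq -t$. The same holds for $E'$.
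\end{proof}

\begin{cor}[{\cite[Propositions 4.2 and 5.2]{AC}}]\label{ranges}
Let $E$ be an $H$-stable vector bundle of rank $n$ with $c_1(E)=0$, and put $b=xc_1^2-a$. Every non-split extension
$$
0\to\pi^*E(-D)\to V\to\cO_X(nD)\to 0
$$
is $J$-stable in each of the ranges
\begin{enumerate}
\item[(i)] $0<x<-a$ \ and \ $\dfrac{nx}{nb+1}\,H^2<t<\dfrac{x}{b}\,H^2$,
\medskip
\item[(ii)] $-a<x<0$ \ and \ $\dfrac{x}{b}\,H^2<t<\dfrac{nx}{nb+1}\,H^2$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $b>0$ in (i) and $b\leq -2$ in (ii). So in both cases the bounds on $t$ say that $nbt<nxH^2<(nb+1)t$. Since $DJ^2=xH^2-bt$ by \eqref{ut}, this is $0<nDJ^2<t$. Apply Proposition \ref{pull} with $E'=\cO_B$.
\end{proof}

\begin{rem}
For ample $K_B^{-1}$ these are the ranges of \cite[Proposition 5.2]{AC}, where $t$ is written $h^2-\zeta^2$ and, as the proof there shows, $a=\al c_1$. For an Enriques surface $b=-a$ and $t=2z$, so the ranges become
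$$
\frac{nx}{1-na}\frac{H^2}{2}<z<\frac{x}{-a}\frac{H^2}{2}\quad(x>0),\qquad
\frac{-x}{a}\frac{H^2}{2}<z<\frac{-nx}{na-1}\frac{H^2}{2}\quad(x<0).
$$
These are the intervals of \cite[Proposition 4.2]{AC}. They are stated there for $|x|<|a|$, but contain a positive $z$ only if $xa<0$, so no case is lost.
\end{rem}

\section{Stable extensions of spectral bundles}

Now let $B$ be arbitrary and $H$ an ample divisor. Denote by $\ell$ the least value of $H\Lambda$ on non-zero effective divisors $\Lambda$; this is the number $(\Lambda H)_{\min}$ of \cite{AC}.

A spectral cover bundle $V_n$ is a vector bundle which is the relative Fourier-Mukai transform of a rank one sheaf on a reduced irreducible surface $C\in|n\si+\pi^*\eta|$, see \cite{FMW}, \cite{FMWIII}. We use only what this definition says about the generic fiber. Over the algebraic closure of $\mathbb C(B)$, that fiber meets $C$ in $n$ distinct points, which the Galois group permutes transitively. The restriction of $V_n$ to it is the sum of the $n$ corresponding line bundles of degree zero, and these are pairwise non-isomorphic.

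\begin{prop}[{\cite[Proposition 6.1]{AC}}]\label{spec}
Let $V_n$ be a spectral cover bundle of rank $n$ with $c_1(V_n)=0$, and let $D=\pi^*\al$ with $0<n\al H<\ell$. For all sufficiently small $z>0$, every non-split extension of $\cO_X(nD)$ by $V_n(-D)$ is stable with respect to $J=z\si+\pi^*H$.
\end{prop}

\begin{proof}
For small $z$ the class $J$ is K\"ahler, as $\si$ is relatively ample. We apply Lemma \ref{crit} with $U=V_n$, $W=\cO_X$ and $\delta=nA\al$. As $z\to 0$ we have $A\to 0$, $\delta\to 0$ and $u\to H^2$.

(a): For small $z$ both $u$ and $H^2$ exceed $\delta$. Choose $k>0$ with $kH-c_1$ ample. For $z<2/k$ every non-zero effective $\Lambda$ satisfies $A\Lambda\geq z(2-kz)\ell$. Since $\delta/z$ tends to $2n\al H$, which lies strictly between $0$ and $2\ell$, we have $0<\delta<z(2-kz)\ell$ for small $z$. Now (a) follows from Lemma \ref{deg}(i).

(b): Only $V_n$ can have a proper saturated subsheaf $G$. On the geometric generic fiber $V_n$ is semistable, so $G$ has degree at most zero there. Semistable bundles of degree zero on a curve form an abelian category in which line bundles are simple objects. So if the degree were zero, $G$ would restrict to the sum of some, but not all, of the $n$ line bundles. No such sum is Galois invariant. Hence $\deg(G|_F)\leq -1$.

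Fix an ample divisor $M$ and an embedding $V_n|_\si\subset\cO_B(M)^{\oplus N}$. The latter bundle is semistable for every polarization, so $A\,c_1(G|_\si)\leq nAM$. Lemma \ref{deg}(ii) gives
$$
\deg G\leq -H^2+nAM .
$$
This bound does not depend on $G$, and it is less than $-\delta$ for small $z$.
\end{proof}

\section{Physical solutions}

We finish with the application to the anomaly constraint. Let $V$ be an extension as in Corollary \ref{ranges}. Additivity of the Chern character gives the first of the following formulas, and the second is the standard one for smooth Weierstrass models \cite{FMW}:
\begin{align*}
c_2(V)&=c_2(E)F-\tfrac12 n(n+1)\big(x\,\si\pi^*(2\al-xc_1)+\al^2F\big),\\
c_2(TX)&=12\,\si\pi^*c_1+(c_2+11c_1^2)F .
\end{align*}
For the input bundle we use Artamkin's theorem \cite{Art}: a polarized smooth projective surface carries stable vector bundles $E$ of rank $n\geq 2$ with $c_1(E)=0$ and any prescribed $c_2(E)>(n+1)\max(1,p_g)$.

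\begin{prop}
Let $B=\mathbb P^1\times\mathbb P^1$. In each of the ranks $3$ and $4$ there is a vector bundle $V$ on $X$ with $c_1(V)=0$ and $c_2(V)=c_2(TX)$ which is stable for some K\"ahler class.
\end{prop}

\begin{proof}
Here $c_1=(2,2)$ and $c_2(TX)=12\,\si\pi^*c_1+92F$. Take $x=1$ and a $c_1$-stable bundle $E$ with $c_1(E)=0$, where $n$, $\al$ and $c_2(E)$ are given by a row of the table
$$
\begin{array}{c|c|c|c|c|c}
n&\al&c_2(E)&a&k&\text{range of }t/h^2\\ \hline
3&(-1,-1)&104&-4&10&24/37<t/h^2<2/3\\
2&(-3,-3)&146&-12&13&16/41<t/h^2<2/5
\end{array}
$$
Substitution gives $c_2(V)=c_2(TX)$. The bundle in Lemma \ref{nonsplit} is $E(k,k)$. Its $H^2$ is dual to $H^0(E^*(-k-2,-k-2))$, which vanishes by stability, and its Euler characteristic $n(k+1)^2-c_2(E)$ is positive. So a non-split extension $V$ exists.

The class $\si+\pi^*c_1$ is relatively ample. It is also nef, being trivial on $\si$ and non-negative on curves not contained in $\si$. Hence $J=z(\si+\pi^*c_1)+(h-z)\pi^*c_1$ is K\"ahler for all $0<z<h$, and $t/h^2$ takes every value between $0$ and $1$. By Corollary \ref{ranges}(i), $V$ is stable in the range of the last column.
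\end{proof}

\begin{rem}
The first row is the $SO(10)$ model of \cite[Section 7.2]{AC}. We make no claim about the other two numerical examples in the arXiv version of \cite{AC}. The $E_6$ example there has $D=2\si$, hence $a=0$, and lies outside the hypotheses of the stability theorem; the second row supplies a rank three bundle in its place. For the data of the spectral example, the general formula in \cite[Section 7.3]{AC} gives $c_2(TX)-c_2(V)=-1892F$ rather than zero. Neither point affects the stability theorem.
\end{rem}

\end{document}
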